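\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\title{Divergence of the stickiness measure $S$ in the chaotic sea of the
standard map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lozej (Phys. Rev. E 101, 052204 (2020)) measured stickiness by the coefficient
of variation $S$ of the recurrence times of one chaotic orbit to the cells of a
grid. Numerically, $S$ stabilizes as the orbit grows, equals one in the bulk of
the chaotic sea, and comes from a finite mixture of exponential distributions.
Its convergence at infinite times was left open. We settle this question for the
Chirikov standard map on a residual set of large parameters. For almost every
orbit in the chaotic sea, $S$ tends to infinity in every visited cell of every
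$L\times L$ grid with $L\ge100$, including the cells of the bulk. For each cell
we also prove a lower bound of order $t^{-2}$ on the survival function, at a
dense set of large parameters. The long recurrences are caused by periodic
orbits in an unstable 1:4 resonance. We show that such orbits occur, connected to
the surrounding chaos, whenever an analytic area-preserving family unfolds a
quadratic homoclinic tangency with nonzero speed.
\end{abstract}
\maketitle

\section{Introduction}

Chaotic orbits of area-preserving maps with divided phase space can be trapped
for very long times. Since the work of Karney \cite{Karney} and of Chirikov and
Shepelyansky \cite{CS}, the probability $W(t)$ that a recurrence lasts longer than
$t$ has been expected to decay algebraically. The evidence comes from Markov tree
models \cite{MO,CK} and from simulations, which give exponents near $1.6$
\cite{CK,FS}; see Ref.~\cite{Meiss} for a review. In special systems with whole
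families of marginally unstable periodic orbits the exponent is two \cite{AMK}.
We know of no published proof of an algebraic lower bound in the chaotic sea of
the standard map.

Lozej \cite{Lozej} turned recurrence statistics into a way of locating
stickiness. One records the returns of a single chaotic orbit to each cell of a
grid and plots $S$, their standard deviation divided by their mean. He found $S=1$
in the bulk of the sea and $S>1$ in sticky areas, and fitted the distributions by
finite mixtures of exponentials. He noted that a heavy algebraic tail would make
$S$ grow with the length of the orbit, but observed that it stabilizes.

Here we determine the infinite time limit. For topologically generic large
parameters of the standard map, $S$ diverges in all visited cells at once. The
result concerns the exact map and the single-orbit estimator, so regular orbits
inside a cell play no role.

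The closest rigorous work is the following. Duarte \cite{Duarte} proved that
homoclinic tangencies occur at a dense set of large parameters, and Gorodetski
\cite{Gorodetski} obtained transitive sets of full dimension. Positivity of the
metric entropy at large parameters was proved in Ref.~\cite{OpenAI}, and we use the
quantitative version of Slijep\v{c}evi\'c \cite{Slij}. Return maps near a tangency
rescale to the H\'enon map \cite{MR}. When arbitrary perturbations are allowed,
they approximate any area-preserving map \cite{Turaev,GTS}.

Our difficulty is that only one parameter is available. We start from the
observation of Delshams \emph{et al.} \cite{DGGLS} that a symmetric pair of
tangencies gives a product of two H\'enon maps, in which a ratio of multipliers
appears as a second parameter. We then repeatedly exchange such a ratio for an
additional tangency, using a modulus of the kind employed in Ref.~\cite{GTS}.

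Section~\ref{sec:method} states the results and describes the trapping mechanism.
Section~\ref{sec:chains} finds this mechanism near homoclinic tangencies.
Section~\ref{sec:standard} treats the standard map, and Sec.~\ref{sec:end}
discusses the consequences for the measurement of stickiness.

\section{Cell recurrence times and slow threads}\label{sec:method}

Let $f$ preserve orientation and the normalized area $\mu$. For an open set $A$
let $\tau(z)=\min\{t\ge1:f^tz\in A\}$. If $C$ is invariant and $\mu(A\cap C)>0$,
the survival function and the second moment are
\begin{equation}\label{eq:W}
W(t)=\frac{\mu\{z\in A\cap C:\tau(z)>t\}}{\mu(A\cap C)},\qquad
\langle\tau^2\rangle=\sum_{t\ge0}(2t+1)W(t).
\end{equation}
Let $S_T$ be the sample standard deviation divided by the sample mean of the
recurrence times seen in $T$ iterations of one orbit. If $C$ is ergodic, so is the
first return map to $A\cap C$. The sample moments then converge for almost every
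orbit in $C$, and the mean is finite by Kac's lemma. Thus $S_T\to\infty$ exactly
when the sum in Eq.~\eqref{eq:W} diverges.

The standard map $f_k$ is $p'=p+k\sin x$, $x'=x+p'$ modulo $2\pi$. Its cells are
the open squares of an $L\times L$ grid. With $\lambda_+$ the largest Lyapunov
exponent, we define the chaotic sea by
\begin{equation}
C_k=\{z:\lambda_+(z)>0.9\log K\},\qquad K=k+4 .
\end{equation}
For large $k$ it is a single ergodic component of area $1-O(1/\log k)$
(Sec.~\ref{sec:sea}). A set of parameters is residual if it contains a countable
intersection of open dense sets.

\begin{theorem}\label{th:main}
There is a constant $k_0$ with the following properties, where $C=C_k$ in
Eq.~\eqref{eq:W}.

(a) Let $A$ be a cell with $L\ge100$. The set of $k>k_0$ with $\mu(A\cap C_k)>0$ is
open. For a dense subset of it, $W(t)\ge c\,t^{-2}$ for all $t\ge1$, with
$c=c(k,A)>0$.

(b) For a residual set of $k>k_0$ and almost every initial condition in $C_k$, we
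have $S_T\to\infty$ in every visited cell of every grid with $L\ge100$.
\end{theorem}

The mechanism is not special to the standard map.

\begin{theorem}\label{th:local}
Let $f_\nu$ be an analytic one-parameter family of area-preserving
diffeomorphisms of a compact surface. Suppose that at $\nu_*$ a saddle fixed point
has a quadratic homoclinic tangency which unfolds with nonzero speed. Let the open
set $A$ meet both unstable branches of the saddle and lie at positive distance
from the orbit of tangency. Then $W(t)\ge c\,t^{-2}$, with $C$ the whole surface, at
parameters arbitrarily close to $\nu_*$.
\end{theorem}

Below, $c$ and $C$ also denote positive constants, and a continuum is a compact
connected set. We call a continuum $\Gamma$ through a periodic point $O$ a
\emph{slow thread} if there is $c>0$ with the following property. For every
neighborhood $\mathcal N$ of the orbit of $O$ there is $n_0$ such that
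\begin{equation}\label{eq:thread}
\dist(z,\Gamma)\le c\,n^{-2}\quad\Longrightarrow\quad
f^{-j}z\in\mathcal N\ \text{ for } n_0\le j\le n .
\end{equation}
This property survives smooth changes of coordinates. A forward image of a slow
thread is a slow thread, and a slow thread of $f^q$ is one of $f$.

\begin{lemma}\label{lem:tail}
Let $\Gamma$ be a slow thread whose periodic orbit avoids $\bar A$. Suppose that for
some $n_1\ge0$ the set $C\cap f^{-n_1}A$ has area at least $c_1r$ within distance $r$
of $\Gamma$, for all small $r$. Then $W(t)\ge c_2t^{-2}$.
\end{lemma}

\begin{proof}
Take $r=cn^{-2}$. Each point of this set enters $A$ at one of the $n_0+n_1$ times in
$(-n_0,n_1]$, after more than $n-n_0$ consecutive steps outside $A$. Backward and
forward recurrence times have the same distribution. Hence
$c_1c\,n^{-2}\le(n_0+n_1)\,\mu(A\cap C)\,W(n-n_0)$.
\end{proof}

Slow threads arise from the unstable 1:4 resonance \cite{GGOV}, as invariant curves
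of the parabolic type studied by McGehee \cite{McGehee}. Our model $E$ is the
time-one map of the Hamiltonian $4xy(y^2-x^2)$, followed by the rotation through
$\pi/2$, which commutes with it. The diagonals are invariant under the flow, and
$\dot x=8x^3$ on them. There $E^{-1}$ increases $x^{-2}$ by $16$. The preimage of the
cross $|x|=|y|\le5$ therefore lies in $|x|=|y|<1/4$. Fix a compact neighborhood
$X_0\subset[-\frac12,\frac12]^2$ of this preimage on which $E$ is defined, and let
$V_0$ be the open unit disc centered at $(5,5)$.

We call a smooth orientation-preserving embedding of a plane domain
\emph{conservative} if it preserves some smooth area form. A thread is \emph{in $X$}
if it and all its preimages lie in $X$.

\begin{lemma}\label{lem:model}
Let $F$ be conservative and sufficiently $C^4$-close to $E$ on $X_0$. If $DF$ has
trace zero at the fixed point near the origin, then $F$ has a slow thread in
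$[-6,6]^2$ which meets $V_0$.
\end{lemma}

\begin{proof}
Move the fixed point to $0$. Since $DF^2(0)=-\mathrm{Id}$, the quadratic terms of
$F^2\circ F^2$ cancel, and $F^4z=z+Y(z)+O(|z|^4)$. The cubic field $Y$ is divergence
free because $F$ is conservative. For $E$, in orthonormal coordinates along and
across the diagonal, $Y=16(\xi^3-3\xi\eta^2,\ \eta^3-3\xi^2\eta)$. The direction
$\eta=0$ is a simple zero of $Y(z)\wedge z$, so it persists. After a linear change of
coordinates close to the identity,
\[
Y(1,0)=(a,0),\qquad DY(1,0)=\operatorname{diag}(3a,-3a),\qquad a\approx16 .
\]

Consider the region $0\le\xi\le\rho$, $|\eta|\le C_1\xi^2$. In it $F^4$ satisfies
\[
\xi'=\xi+a\xi^3+O(\xi^4),\qquad
|\eta'|\le(1-3a\xi^2)|\eta|+C\xi^4+O(\xi^5),
\]
with $C$ independent of $C_1$. For large $C_1$ and small $\rho$, orbits can leave it
only through $\xi=\rho$. Iterate the segment $\eta=0$, each time cutting the image
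where it first reaches $\xi=\rho$. A Hausdorff limit of these arcs is a continuum
$\Gamma$ from $0$ to $\xi=\rho$ whose backward $F^4$-orbit stays in the region.

Along such a backward orbit $z_j$ we have
$\xi_{j+1}^{-2}=\xi_j^{-2}+2a+O(\xi_j)$. Hence $a\xi_j^2\le1/(2j)+Cj^{-3/2}$,
uniformly on $\Gamma$. The distance $d_j$ from $z_j$ to a nearby backward orbit
therefore obeys
\[
d_{j+1}\le d_j\Bigl(1+\frac3{2j}+Cj^{-3/2}+Cj^{-1/2}d_j+Cd_j^2\Bigr),\qquad j\ge1 .
\]
If $d_0\le cn^{-2}$ with $c$ small, induction gives $d_j\le C'd_0j^{3/2}$ for
$1\le j\le n$, because the last two terms then sum to less than one. In particular
$d_j\le C'cn^{-1/2}$, which proves Eq.~\eqref{eq:thread}.

Choose $\rho$ so that the point $(\xi,\eta)=(\rho,0)$ is $E^{-4l}(5,5)$ for some $l$.
For $E$ itself $|\eta|$ does not decrease along backward orbits in the region, so
only the axis stays in it. As $F\to E$, the thread $F^{4l}\Gamma$ thus converges to
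the segment from the origin to $(5,5)$.
\end{proof}

The trace condition has codimension one, so a single parameter can meet it
exactly. It remains to find this model inside a given family, with a thread that
reaches the outside.

\section{Results for chains of H\'enon maps}\label{sec:chains}

A \emph{chain} of length $m$ is the area-preserving map
$G:(u_0,u_1)\mapsto(u_m,u_{m+1})$ defined by
\begin{equation}\label{eq:chain}
u_j^2=M_j+c_{j-1}u_{j-1}+c_ju_{j+1},
\end{equation}
where $M_j$ and $c_j\ne0$ have period $m$. We write $\mathcal F_m$ for the family of
all such chains, and $\mathcal F_2^s\subset\mathcal F_2$ for those with $M_1=M_2$. Up
to scaling, $\mathcal F_1$ is the H\'enon family. A \emph{diagonal segment} is a path
$(c,M+s\mathbf 1)$, $|s|\le s_0$, where $\mathbf 1=(1,\dots,1)$.

A point \emph{escapes} if its forward orbit is unbounded. For large $R$,
\begin{equation}\label{eq:escape}
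|u_j|\ge\max(R,|u_{j-1}|)\quad\Longrightarrow\quad|u_{j+1}|\ge2|u_j| .
\end{equation}
Escape is therefore an open condition on the point and the parameters.

We say that a path of chains \emph{leaks} if there are a compact set $X$ and a bounded
open set $V$ such that
\begin{enumerate}
\item all points of $\bar V$ escape, for every chain of the path;
\item every continuous path of conservative maps that is sufficiently $C^4$-close
to it on $X$ contains a map with a slow thread in $X$ meeting $V$.
\end{enumerate}
Leaking is an open property of paths of chains. We construct a leaking diagonal
segment for some large $m$ and then reduce $m$ to one.

\subsection{A leaking chain}

\begin{lemma}\label{lem:long}
For some $m\ge2$, a diagonal segment in $\mathcal F_m$ leaks.
\end{lemma}

\begin{proof}
Let $a,b$ be polynomials of degree exactly two. A \emph{block} is the $N$-fold
repetition of $y\mapsto y+a(x)/N$ followed by $x\mapsto x+b(y)/N$. A product of
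blocks is a recurrence $v_{j+1}-v_{j-1}=\alpha_j(v_j-w_j)^2+\beta_j$ of even period.
The substitution $v_j=w_j+r_ju_j$, with $(-1)^j\alpha_jr_j^3=1$, turns it into a
chain with $c_j=(-1)^jr_jr_{j+1}$.

As $N\to\infty$, a block converges to the time-one map of $\dot x=b(y)$,
$\dot y=a(x)$. Consider the polynomial Hamiltonians whose flows, on compact sets
where they exist, are $C^\infty$ limits of products of blocks. By the product and
commutator formulas for flows they form a Lie algebra, as in
Refs.~\cite{FR,Turaev}. Taking differences shows that it contains $x^j$ and $y^j$ for
$j\le3$. It therefore contains all quadratic forms, which act irreducibly on the
forms of each degree. Since $\{x^j,x^2y\}=jx^{j+1}$, it contains all polynomials.

Let $B_N$ be the block with $a=x^2$, $b=y^2$, and let $B$ be its limit, which is defined
on $X_0$. Choose a product of blocks $\Psi$ close to $E\circ B^{-1}$ near $B(X_0)$. Let
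$Z_h$ be the block with $N=1$, $a=-hx+\epsilon x^2$ and $b=hy+\epsilon y^2$. Put
$G_h=Z_h\circ\Psi\circ B_N$ for $|h|\le h_0$. We take $h_0$ small, then $\epsilon$ and the
error of $\Psi$ much smaller, and finally $N$ large. Then all $G_h$ are close to $E$ on
$X_0$, and the trace at the fixed point has opposite signs at $h=\pm h_0$.

All points of $\bar V_0$ escape under $G_h$. Indeed, $w=\min(x,y)\ge4$ increases by at
least $w^2/N$ in each repetition within $B_N$, so it doubles in at most $N/w+1$
repetitions. It thus exceeds $N^2$ after $N/2+O(\log N)<N$ repetitions. Every step of
$G_h$ satisfies $|v_{j+1}|\ge v_j^2/(CN)-C|v_j|-|v_{j-1}|-C$. Hence
Eq.~\eqref{eq:escape} holds for $v_j$ with $R=N^2$.

Let $T(h,s)$, $|s|\le s_0$, be the trace at the fixed point along a short diagonal
segment through the chain $G_h$. For fixed $h$ it does not vanish identically. The
complex $s$ for which the chain has a complex fixed point of trace zero form a
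constructible set, which is finite or cofinite. For large $|s|$ all fixed points have
$|u_j|\sim|s|^{1/2}$ and a large trace, so the set is finite.

The sets $\{h:\max_sT>0\}$ and $\{h:\min_sT<0\}$ are thus open, nonempty, and cover
$[-h_0,h_0]$. They must intersect. On the corresponding segment the trace changes
sign, and it does so on every nearby path. Lemma~\ref{lem:model} completes the proof.
\end{proof}

\subsection{Rescaling near a cycle of tangencies}

Let $f_\nu$ be an analytic area-preserving family with any number of parameters. Let
$P_i$, $i\in\mathbb Z/m$, be saddle fixed points, with unstable multipliers
$\lambda_i$ at $\nu_*$. Suppose that at $\nu_*$ the curves $W^u(P_{i-1})$ and $W^s(P_i)$
have a quadratic tangency at $q_i$.

In canonical coordinates near $q_i$ write these curves as $p=\alpha_i(x,\nu)$ and
$p=\beta_i(x,\nu)$. After a shift and a scaling $(x,p)\mapsto(rx,p/r)$, their difference
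$\phi_i=\alpha_i-\beta_i$ is $x^2+O(x^3)$ at $\nu_*$. The \emph{splitting} is
$\sigma_i(\nu)=-\min_x\phi_i$. Tangencies are \emph{independent} if the differentials
of their splittings are.

\begin{lemma}\label{lem:rescale}
For a cycle of independent tangencies there are constants $\kappa_i\ne0$ with the
following property. Suppose that $\kappa_i\lambda_i^{-n_i}/\delta\to c_i\ne0$ along a
sequence $\delta\to0$. Fix $M\in\mathbb R^m$, a direction $e$ in parameter space, and a
range $|s|\le s_0$.

(a) There are $\nu_\delta\to\nu_*$ and charts $\psi$, continuous in $s$, such that at
$\nu=\nu_\delta+\delta^2se$ the map $\psi^{-1}f_\nu^{\,n_1+\dots+n_m}\psi$ converges to
the chain $(c,M+s\,\partial_e\sigma(\nu_*))$. The convergence is $C^\infty$ on compact
sets and uniform in $s$.

(b) Let $X$ be compact, and let $V$ be a bounded set whose closure escapes under the
limit chains. Choose a compact arc in each unstable branch of each $P_i$ at $\nu_*$. Let
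a continuum $\Gamma\subset X$ contain a point of $\bar V$ and a point whose rescaled
forward orbit stays in $X$. Then, for small $\delta$, a forward image of $\psi\Gamma$
contains a continuum at Hausdorff distance $o(1)$ from one of these arcs, uniformly
in $\Gamma$ and $s$.

(c) Suppose $m=2$ and the family has an area-reversing time-reversal symmetry which
fixes $P_1,P_2$ and exchanges $q_1,q_2$. Then (a) and (b) hold for $M_1=M_2$ with
independence replaced by $d\sigma_1\ne0$.
\end{lemma}

\begin{proof}
Near $P_i$ we use Moser's analytic normal form \cite{Moser},
$(\xi,\eta)\mapsto(\xi\lambda(I),\eta/\lambda(I))$ with $I=\xi\eta$, which depends
analytically on $\nu$. Transport $I,\eta$ to $q_i$ and $I,\xi$ to $q_{i+1}$ by fixed
iterates. At both points $(x,I)$ are coordinates. Up to a fixed shift of $n$, a
passage of length $n$ from abscissa $x$ near $q_i$ to abscissa $x'$ near $q_{i+1}$
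solves $I\lambda(I)^n=\eta(x,I)\,\xi(x',I)$. For $|x|,|x'|\le r$ with $r$ small, the
implicit function theorem gives a unique solution
\begin{equation}\label{eq:passage}
I=\lambda_i(\nu)^{-n}\bigl[\eta(x,0)\,\xi(x',0)+o(1)\bigr].
\end{equation}
The error is uniform on a complex neighborhood, so it can be differentiated.

Write the initial and final momenta of the passage as
$p=\beta_i(x)+R_i^+(x,x')$ and $p'=\alpha_{i+1}(x')-R_{i+1}^-(x,x')$. Area
preservation gives $\partial_{x'}R_i^+=\partial_xR_{i+1}^-$. At $x=x'=0$ and $\nu_*$
this common value is $\lambda_i^{-n}(\kappa_i+o(1))$. Here $\kappa_i\ne0$, because
$\partial_Ip$, $\eta$ and $\partial_{x'}\xi$ are nonzero. Consecutive passages join into
an orbit when
\[
\mathcal E_i:=\phi_i(x_i)-R_i^-(x_{i-1},x_i)-R_i^+(x_i,x_{i+1})=0 .
\]

(a) Let $x^*(\nu)$ be the small $m$-periodic solution of
$\partial\mathcal E_i/\partial x_i=0$, and put $\sigma_i^\delta=-\mathcal E_i(x^*)$. Then
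$\sigma^\delta\to\sigma$ in $C^1$, and $\sigma^\delta(\nu_*)=O(\delta)$. By independence
there is $\nu_\delta=\nu_*+O(\delta)$ with $\sigma^\delta(\nu_\delta)=\delta^2M$. Since
$n_i\delta\to0$, such a shift of $\nu$ changes $\lambda_i^{-n_i}$ by a factor tending to
one. With $x_i=x_i^*+\delta u_i$ we obtain
\[
\delta^{-2}\mathcal E_i\to
u_i^2-M_i-s\,\partial_e\sigma_i-c_{i-1}u_{i-1}-c_iu_{i+1}.
\]
The chart $\psi$ sends $(u_0,u_1)$ to the initial point of the passage with these end
values.

(b) Say that an orbit \emph{follows} the cycle as long as it makes the prescribed
passages with $|x_j|<r$. In this range $\partial^2\mathcal E_i/\partial x_i^2\ge1$, and
the derivatives of $R_i^\pm$ are $O(\delta)$. Hence
$u_j^2\le C(1+|u_{j-1}|+|u_{j+1}|)$. Taking the supremum over $j$, we see that an orbit
from $X$ which follows forever has $|u_j|\le C'$, with $C'$ independent of $\delta$. By
(a) and compactness, no point of $X\cap\bar V$ follows forever when $\delta$ is small.

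Take the first passage which some point of $\Gamma$ fails to make. By connectedness,
there is a subcontinuum of $\Gamma$ on which the final abscissa of this passage runs
from $O(\delta)$ to $r$ or to $-r$. Its image runs, within $O(\delta)$, along one of the
two arcs of $W^u(P_{i-1})$ that start at some $q_i$. At $\nu_*$ such an arc has one end
on $W^s(P_i)$ and has $I\ne0$ elsewhere. The normal form shows that its forward images
contain arcs converging to any compact piece of one branch of $W^u(P_i)$. The claim
follows by continuity of a fixed iterate.

(c) Choose the two charts so that the symmetry is $(x,p)\mapsto(x,-p)$. Uniqueness of
passages gives $\mathcal E_2(x_-,x,x_+)=\mathcal E_1(x_+,x,x_-)$. Hence $x_1^*=x_2^*$ and
$\sigma_1^\delta=\sigma_2^\delta$, so there is only one equation for $\nu_\delta$.
\end{proof}

\begin{lemma}\label{lem:transfer}
In Lemma~\ref{lem:rescale} let $f_\nu$ be a fixed iterate of a chain $G_\nu$. Suppose that
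every unstable branch of the $P_i$ contains an escaping point, and that the limit path
leaks. Then the path $G_{\nu_\delta+\delta^2se}$ leaks for small $\delta$.
\end{lemma}

\begin{proof}
Let $X,V$ belong to the limit path. Choose an escaping point on each branch, and let
$V'$ be a small neighborhood of these points. Fix $\delta$ small. By (a), every
conservative path close enough to the given one on a large disc has, after
rescaling, a slow thread $\Gamma$ in $X$ which meets $V$.

We claim that $\psi\Gamma$ meets $V'$ after a bounded number of iterations, if the path
is close enough on a large enough disc. Otherwise we can take a Hausdorff limit of
counterexamples. It is a continuum as in (b), for a map of the given path, and all
its forward images avoid the open set $V'$. This contradicts (b).
\end{proof}

\subsection{Tangencies near the H\'enon map}

We use the anti-integrable description of orbits \cite{AA}. Call a sequence of signs
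$e_j$ \emph{admissible} if no two minus signs are at distance two. For $c_j=1$ and
$M_j=M\in[5,6.4]$ consider
\[
u_j\mapsto e_j\,(M_j+c_{j-1}u_{j-1}+c_ju_{j+1})^{1/2}
\]
on the box $1.5\le e_ju_j\le3.75$. Each site has at most one negative neighbor, so the
radicand lies in $[2.75,13.9]$. The box is mapped strictly into itself, with Lipschitz
constant below $2/3$. Thus every admissible sequence defines a uniformly hyperbolic
orbit. A periodic one defines a saddle, whose multiplier has the sign $\prod e_j$.

The same argument applies to a \emph{tail}, an admissible sequence $(e_j)_{j\ge1}$ with
$e_2=+$, for any prescribed $|u_0|\le3.75$. It gives a stable leaf $u_1=U(u_0)$.
Tails read to the left give unstable leaves. All this persists, uniformly in the
signs, for chains in a small complex neighborhood. Changing a tail far from its
start changes the leaf arbitrarily little, together with its derivatives.

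An unstable leaf with $e_{-1}=+$ contains an escaping point. At $u_0=0$ it has
$u_1=-M-u_{-1}\le-6.5$, and Eq.~\eqref{eq:escape} holds with $R=5$.

A left and a right tail attached at site $0$ give the splitting function
\[
\phi(x)=x^2-M_0-c_{-1}U_-(x)-c_0U_+(x),\qquad|x|\le1,
\]
in the canonical coordinates $(x,p)=(u_0,c_0u_1)$. Take the H\'enon map, with both tails
equal to the \emph{reference tail} $(-,+,+,\dots)$. The derivatives
$\xi_j=\partial u_j/\partial x$ satisfy $2u_j\xi_j=\xi_{j-1}+\xi_{j+1}$ for $j\ne0$. Since
$|u_j|\ge1.5$ and $u_1^2\ge5.5$, we get $|\xi_{j+1}|\le|\xi_j|/2$ for $j\ge0$, and
$|\xi_1|<1/4$. Thus $\xi_0=1$ and $\sum_{j\ne0}|\xi_j|<1$. Differentiating
Eq.~\eqref{eq:chain}, multiplying by $\xi_j$ and summing gives
\begin{equation}\label{eq:phi}
\phi_x=2x-2\xi_1,\qquad\phi_{xx}=2\sum_j\xi_j^3>1,\qquad
\partial\phi/\partial M_j=-\xi_j .
\end{equation}

At $M=5$ we have $\phi\ge x^2-5+2\sqrt{6.5+x}>0$, because
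$4(6.5+x)-(5-x^2)^2\ge1+4x+9x^2>0$. At $M=6.4$ we have
$\phi(0)\le-6.4+2\sqrt{10.15}<0$. So there is a quadratic tangency at some
$M_H\in(5,6.4)$.

Let $\mathcal F$ be $\mathcal F_m$ or $\mathcal F_2^s$, and let $r$ be the number of its
free parameters $M_j$, that is, $m$ or $1$. The family contains the point $\nu_H$ with
$c_j=1$ and $M_j=M_H$. There, the shifts of our tangency to the sites $1,\dots,r$ are
independent, since their derivative matrix in $M$ is diagonally dominant by
Eq.~\eqref{eq:phi}. They have equal positive speeds in the direction $\mathbf 1$.

To gain one more tangency we need information on multipliers. For an admissible
periodic orbit $Q$, with period a multiple of $m$, put $\ell_Q=\log|\lambda_Q|$. Let
$P_i$, $i\ge1$, have minus signs exactly at the multiples of $N_i=(2i+5)m$. Any finitely
many $P_i$ are fixed points, with negative multipliers, of a common odd iterate of the
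chain. This iterate exchanges their unstable branches, so both branches contain
escaping points.

\begin{lemma}\label{lem:mult}
Near $\nu_H$, outside the zero sets of countably many nonzero analytic functions on
$\mathcal F$, the following hold.

(a) The numbers $1/\ell_{P_i}$ are rationally independent.

(b) If $\mathcal F\ne\mathcal F_1$, the differentials $d(\ell_Q/\ell_{P_1})$ span a space
of dimension at least $r+1$.
\end{lemma}

\begin{proof}
The contraction also works for $c_j=\varepsilon\in(0,1]$. By analytic continuation it
suffices to check, at small positive couplings, that the relevant functions are not
identically zero. Put $M_j=a_j^2$ and replace $c$ by $\varepsilon c$.

The ratios $\rho_j$ of successive entries of the unstable linearized solution satisfy
$\varepsilon c_j\rho_j=2u_j-\varepsilon c_{j-1}/\rho_{j-1}$, and
$\ell_Q=\sum\log|\rho_j|$. Expanding this and Eq.~\eqref{eq:chain} for an orbit of
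period $N$ gives
\begin{gather}
\ell_Q=\frac Nm\,(g-m\log\varepsilon)+\varepsilon\sum_{j=1}^Ne_jh_j+O(\varepsilon^2),
\label{eq:ell}\\
g=\sum_{j=1}^m\log\frac{2a_j}{c_j},\qquad h_j=a_j^3(b_{j-1}+b_j),\qquad
b_j=\frac{c_j}{2a_j^2a_{j+1}^2}.\nonumber
\end{gather}
The remainder is analytic at $\varepsilon=0$. For $a_j=c_j=1$ the coefficient of
$\varepsilon^2$ is
\begin{equation}\label{eq:second}
\tfrac34\sum_je_je_{j+1}-\tfrac12\sum_j(1+e_{j-1}e_{j+1}).
\end{equation}

(a) For $a_j=c_j=1$ we have
$\ell_{P_i}/N_i=\log(2/\varepsilon)+(1-2/N_i)\varepsilon+O(\varepsilon^2)$. The logarithm is
transcendental over the field of meromorphic germs at $\varepsilon=0$. As rational
functions of it, the $1/\ell_{P_i}$ have distinct poles. They are therefore linearly
independent.

(b) Take $N=7m$, and label an orbit by the positions of its minus signs in one period.
By Eq.~\eqref{eq:ell},
\[
\ell_\emptyset-\ell_{\{i\}}=2\varepsilon h_i+O(\varepsilon^2),\qquad
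\ell_{\{1,2\}}-\ell_{\{1\}}-\ell_{\{2\}}+\ell_\emptyset=\varepsilon^2J+O(\varepsilon^3).
\]
Equation~\eqref{eq:second} gives $J=3$ at $a_j=c_j=1$, so $J\not\equiv0$.

The functions $g,h_1,\dots,h_r$ are independent at some point. For $\mathcal F_2^s$ with
$a_j=1$ they are $\log(4/c_1c_2)$ and $(c_1+c_2)/2$. For $\mathcal F_m$ use the coordinates
$(a,b)$. At $b_m=0$ the Jacobian of $h$ in $b_1,\dots,b_{m-1},a_m$ is triangular and
invertible. As $b_m\to0$, the derivative $\partial g/\partial b_m=-1/b_m$ diverges while all
the others stay bounded. This proves independence for small $b_m$.

Fix $(a,c)$ where independence holds and $J\ne0$. Consider the vectors $(\ell_Q,d\ell_Q)$,
with $d$ taken in $(a,c)$. Up to errors $O(\varepsilon)$, their span contains the $r+2$
vectors
\[
(g-m\log\varepsilon,\,dg),\qquad(h_i,\,dh_i),\qquad(J,\,dJ).
\]
If $dJ$ is independent of $dg$ and the $dh_i$, the span has dimension at least $r+2$.
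Otherwise write $dJ=\alpha\,dg+\sum\beta_i\,dh_i$. One minor of order $r+2$ is then a
nonzero constant times
\[
J-\alpha(g-m\log\varepsilon)-\sum\beta_ih_i+O(\varepsilon\log\varepsilon).
\]
If $\alpha\ne0$, this is nonzero for small $\varepsilon$. If $\alpha=0$, Euler's identity
gives $\sum\beta_ih_i=2J$, since $h_i$ and $J$ are homogeneous in $c$ of degrees one and
two. The expression then tends to $-J\ne0$.

The dimension is thus at least $r+2$ in all cases. Subtracting
$(\ell_Q/\ell_{P_1})(\ell_{P_1},d\ell_{P_1})$ from each vector lowers it by at most one, and
leaves the vectors $(0,\,\ell_{P_1}d(\ell_Q/\ell_{P_1}))$.
\end{proof}

\subsection{Reduction to the H\'enon family}

\begin{lemma}\label{lem:henon}
A diagonal segment in $\mathcal F_1$ leaks.
\end{lemma}

\begin{proof}
We start from Lemma~\ref{lem:long} and pass the existence of a leaking diagonal segment
along
\[
\mathcal F_m\to\mathcal F_{m-1}\to\dots\to\mathcal F_2\to\mathcal F_2^s\to\mathcal F_1 .
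\]
Except at the last arrow, we are given a leaking segment
$(\hat c,\hat M+s\mathbf 1)$ in $\mathcal F_{r+1}$ and need one in $\mathcal F$. All tails
below agree with the reference tail over a long initial stretch, and all parameters
are close to $\nu_H$. The speeds of all splittings in the direction $\mathbf 1$ are then as
close as we wish to a common positive value.

\emph{Step 1: a generic base point.} We find tails and a parameter $\nu_0$ at which
$\sigma_1=\dots=\sigma_r=0$ and Lemma~\ref{lem:mult} holds. Fix the left tail at site $1$.
Different right tails give disjoint leaves, so we get uncountably many disjoint
hypersurfaces $\sigma_1=0$, each a graph over the parameters other than $M_1$. A nonzero
analytic function vanishes identically on at most countably many of them. Choose one on
which none of the functions of Lemma~\ref{lem:mult} does. Restrict to it, repeat at the
sites $2,\dots,r$, and take a generic point of the final intersection.

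\emph{Step 2: an additional tangency.} Put $P=P_1$. By Lemma~\ref{lem:mult}(b) there is
$Q$ such that $\theta=\ell_Q/\ell_P$ is independent of $\sigma_1,\dots,\sigma_r$ at $\nu_0$.
Change the far ends of the tails at site $1$ so that the left one ends in $P$ and the
right one in $Q$. The tangencies and the independence persist at a parameter $\nu_1$
arbitrarily near $\nu_0$.

Let $\sigma'$ be the splitting obtained when the left tail leaves $P$ after $j$ periods
and continues with some other fixed tail. Define $\sigma''$ in the same way, with the right
tail leaving $Q$ after $l$ periods. The new unstable leaf is an image of a fixed arc
transverse to $W^s(P)$, and likewise for the new stable leaf. Equation~\eqref{eq:passage}
therefore gives
\[
\sigma'-\sigma_1=\lambda_P^{-j}\,(a(\nu)+o(1)),\qquad
\sigma''-\sigma_1=\lambda_Q^{-l}\,(b(\nu)+o(1)),
\]
with $a,b\ne0$ and errors small in $C^1$. Let $j,l\to\infty$ with $j/l\to\theta(\nu_1)$.
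Since $\lambda_P<0$, we can choose the parity of $j$ so that the two differences have the
same sign. Then
\[
\Theta=\frac1l\log\frac{\sigma'-\sigma_1}{\sigma''-\sigma_1}\ \to\
\ell_Q-\theta(\nu_1)\,\ell_P\quad\text{in }C^1 .
\]
The limit vanishes at $\nu_1$, with differential $\ell_P\,d\theta$. Hence
$\sigma'=\sigma_2=\dots=\sigma_r=\Theta=0$ has a regular solution near $\nu_1$. There
$\sigma''=0$ too, and $d(\sigma'-\sigma'')$ is a nonzero multiple of $d\Theta$.

We now have $r+1$ independent tangencies. Change the far ends of their tails once more, so
that they form a cycle through $P_1,\dots,P_{r+1}$. The cycle exists, with independent
tangencies, at a parameter $\nu_*$ arbitrarily near $\nu_0$.

\emph{Step 3: the couplings.} Let $\lambda_i<0$ be the multipliers of the $P_i$ under a
common odd iterate, and put $L_i=\log|\lambda_i|$. The parity of $n_i$ fixes the sign of
$\kappa_i\lambda_i^{-n_i}/\delta$ for $\delta>0$. Its modulus can be made close to
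$|\hat c_i|$ whenever $-\log\delta$ is close to a certain value modulo $2L_i$.

At $\nu_0$ the flow with velocity $\mathbf 1$ on the torus
$\prod_i\mathbb R/2L_i\mathbb Z$ is minimal, by Lemma~\ref{lem:mult}(a) and Kronecker's
theorem. For any $\eta>0$, all its orbit segments of some fixed length are therefore
$\eta$-dense. This remains true for $\nu_*$ close enough to $\nu_0$. Whatever the
constants $\kappa_i$, we obtain a sequence $\delta\to0$ along which the couplings converge
to values as close to $\hat c$ as we wish.

Apply Lemma~\ref{lem:rescale} with $M=\hat M$ and $e$ a suitable multiple of $\mathbf 1$.
The limit path is close to the given leaking segment, so it leaks. By
Lemma~\ref{lem:transfer}, a diagonal segment in $\mathcal F$ leaks.

\emph{The last arrow.} In $\mathcal F_1$ carry out Step 1, and let the left and right
tails end in $P_2$ and $P_1$. The reflection $u_j\mapsto u_{-j}$ reverses time and area and
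fixes both saddles. It supplies the mirror tangency. Step 3 and
Lemma~\ref{lem:rescale}(c) then approximate the leaking segment of $\mathcal F_2^s$, and
Lemma~\ref{lem:transfer} applies again.
\end{proof}

\begin{lemma}\label{lem:homoclinic}
Consider a homoclinic tangency as in Theorem~\ref{th:local}, and choose a compact arc in
each unstable branch of the saddle. At parameters arbitrarily near $\nu_*$ there is a slow
thread of arbitrarily small diameter with two properties. Its periodic orbit lies in any
prescribed neighborhood of the closure of the orbit of tangency. One of its forward images
contains a continuum arbitrarily close to one of the two arcs.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:rescale} with $m=1$ to the segment $(c,M+s)$ of
Lemma~\ref{lem:henon}, taking $\delta=\kappa\lambda^{-n}/c$ and $\partial_e\sigma=1$. Part (a)
gives the thread. Its periodic orbit has $x_j=O(\delta)$ at every passage, so it lies near
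the orbit of tangency. Part (b) gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Choose both arcs inside $A$. We get a slow thread whose periodic orbit avoids $\bar A$ and
which contains a continuum of diameter $d>0$ inside $A$. The $r$-neighborhood of this
continuum has area at least a constant times $dr$, so Lemma~\ref{lem:tail} applies with
$n_1=0$.
\end{proof}

\section{Results for the standard map}\label{sec:standard}

We use consecutive positions as coordinates, so that orbits satisfy
\begin{equation}\label{eq:sm}
x_{j-1}+x_{j+1}=g(x_j),\qquad g(x)=2x+k\sin x .
\end{equation}
Throughout this section $k$ is large. The constants in the $O(\cdot)$ estimates do not
depend on the cell.

\subsection{Tangencies that avoid a cell}

We adapt Duarte's construction \cite{Duarte} so that the whole orbit of tangency misses a
given cell.

\begin{lemma}\label{lem:avoid}
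Let $A$ be a cell with $L\ge100$. For a dense set of large $k$, a saddle fixed point has a
quadratic homoclinic tangency which unfolds with nonzero speed and whose orbit stays at
positive distance from $A$. Lifted to the plane, each unstable branch of the saddle covers
a range of at least $30$ in one coordinate.
\end{lemma}

\begin{proof}
By the symmetry $(x,p)\mapsto(-x,-p)$ we may assume that the center $x_A$ of the
$x$-projection of $A$ is at distance at least $\pi/2$ from $\pi/2$. We remove open arcs
from the circle as follows. If $x_A$ is within $\pi/9$ of $-\pi/2$, remove the arcs of
radius $\pi/8$ about $\pm\pi/2$. Otherwise remove the arcs of radius $\pi/90$ about
$\pm\pi/2$ and $x_A$.

Call the remainder $\Omega$, also after lifting it to $\mathbb R$. Each of its components
is at least three times as long as each removed arc. Its $\pi/2000$-neighborhood $\Omega'$
stays away from the projection of $A$, and $|g'|\ge ck$ on $\Omega'$.

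Any sequence $(z_j)_{j\ge1}$ in $\Omega$, with any $z_0$, solves Eq.~\eqref{eq:sm} modulo
$2\pi$ up to errors of size at most $\pi$. Inverting $g$ near each $z_j$ defines a
contraction. For $|x_0-z_0|\le30$ it gives a true half-orbit with $|x_j-z_j|=O(1/k)$ for
$j\ge1$. The resulting stable leaf $x_1=U(x_0,k)$ has $U_x,U_{xx},U_k=O(1/k)$, and its
dependence on $z_j$ decays exponentially with $j$. Reversing time gives unstable leaves.

Next we construct a thick set $\mathcal K$ of values $x_1$ for which, with $x_0=\pi/2$, all
$x_j$ with $j\ge1$ lie in $\Omega$. Its first generation consists of the components of
$\Omega$. Within an interval of generation $n$, keep the subintervals which $x_{n+1}$ maps
onto whole components of $\Omega$. On these intervals
$|dx_{n+1}/dx_n|\ge ck-1$ and $|d^2x_{n+1}/dx_n^2|=O(k)$. Hence only a fraction $O(1/k)$ is
lost at the ends of each interval. Also $dx_1/dx_{n+1}$ varies by a factor $1+O(1/k)$ over a
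bounded range of $x_{n+1}$. The limit set $\mathcal K$ thus has thickness at least
$3-O(1/k)$.

If $x_j\in\Omega'$ for all $j\ge1$, the stable slope at $z=(x_0,x_1)$ satisfies
$\omega(x_0,x_1)=1/(g'(x_1)-\omega(x_1,x_2))$. It is $O(1/k)$. For two such points,
iteration of this relation gives
\[
|\omega(z)-\omega(\tilde z)|\le\sum_{j\ge1}\frac{k\,|x_j-\tilde x_j|}{(ck-1)^{2j}}
\le\sum_{j\ge1}\frac{K^j\,|z-\tilde z|}{(ck-1)^{2j}}=O(1/k)\,|z-\tilde z| .
\]
Extend $\omega$ to the plane with the same bounds. The stable leaves through
$\{\pi/2\}\times\mathcal K$ are integral curves of this slope field.

With $x_{-1}=g(x_0)-x_1$, the condition for tangency is
\[
g'(x_0)=\omega(x_0,x_1)+\omega(x_0,x_{-1}).
\]
Since $g''\approx-k$ near $\pi/2$, it defines $x_0=\pi/2+O(1/k)$ as a function of $x_1$, with
Lipschitz constant $O(k^{-2})$. Slide $(x_0,x_{\pm1})$ along the integral curves to
$x_0=\pi/2$. This gives two homeomorphisms $h_\pm(x_1)$ of $\mathbb R$ with bi-Lipschitz
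constants $1+O(1/k)$. The sets $h_\pm^{-1}\mathcal K$ have thickness above one and are
unbounded in both directions. Newhouse's gap lemma \cite{PT} states that two Cantor sets
whose thicknesses have product above one intersect, unless one lies in a gap of the other.
Applied to large compact pieces, it shows that our two sets intersect.

We have found two leaves for which $\phi=g-U_+-U_-$ has a double zero, with
$\phi_{xx}=-k+O(1)$ and $\partial_k\phi=1+O(1/k)$. Choose a fixed point with
$x_P\in\Omega$ and $k\sin x_P\in2\pi\mathbb Z$, and replace the far ends of both sequences by
$x_P$. An arbitrarily small change of $k$ restores the tangency, which is now homoclinic.
Its positions lie in $\Omega'$ or near $\pi/2$. The unstable leaf of the constant sequence
$x_P$ gives the last assertion.
\end{proof}

\subsection{The chaotic sea}\label{sec:sea}

We use three known results. First, Slijep\v{c}evi\'c \cite{Slij} proves, in our
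normalization, that for $k\ge2\pi\exp(2^{50000})$ and $0<b<1$,
\begin{equation}\label{eq:slij}
\mu\{\lambda_+<b\log K\}\le\frac{2^{430}}{(1-b)\log K}.
\end{equation}
Taking $b=0.95$ gives $\mu(C_k)=1-O(1/\log k)$. We assume from now on that $\mu(C_k)\ge0.9$.

Second, for a saddle $O$ let $\Lambda^s$ be the set of Lyapunov regular points whose stable
manifold crosses $W^u(O)$ transversally, and define $\Lambda^u$ symmetrically. If both sets
have positive area, they coincide up to a null set and form one ergodic component
\cite{HHTU}.

Third, the conditional measures of area on a measurable family of disjoint arcs of Pesin
stable manifolds have positive continuous densities with respect to length \cite{BP}.

The next lemma uses the principle that a nearly maximal exponent forces long invariant
manifolds; compare Refs.~\cite{Obata,OpenAI}. By a \emph{long leaf} we mean an arc of a
stable manifold which is a graph $x_1=U(x_0)$, of slope $O(K^{-0.9})$, over an interval of
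length $60$.

\begin{lemma}\label{lem:sea}
(a) The set $C_k$ is ergodic. The centers of long leaves fill a set of positive area, and
almost every point on these leaves belongs to $C_k$.

(b) For every measurable set $B$,
$\liminf_{k\to k_*}\mu(B\cap C_k)\ge\frac12\,\mu(B\cap C_{k_*})$.
\end{lemma}

\begin{proof}
(a) A regular point of $C_k$ has a nonzero linearized solution $v_j$ with
$|v_j|K^{0.9j}\to0$. Move forward to a time where this quantity is largest. After
normalization, $v_0=1$ and $|v_j|\le K^{-0.9j}$ for $j\ge0$. Let $t_j$ be the linearized
solution with $t_0=0$ and $t_1=1$, so that $|t_j|\le K^{j-1}$. The sequence $x_j+\Delta_j$ is a
half-orbit if
\[
\Delta_j=\Delta_0v_j-\sum_{l\ge1}t_{\min(j,l)}\,v_{\max(j,l)}\,N_l(\Delta_l),
\]
where $N_l(\Delta)=g(x_l+\Delta)-g(x_l)-g'(x_l)\Delta$ satisfies $|N_l'|\le K|\Delta|$.

Let $|\Delta_0|\le30$, and consider the ball $\sup_jK^{0.9j}|\Delta_j|\le60$. The terms with
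$l\le j$ are $O(K^{-0.9j-0.8l})$, and those with $l>j$ are $O(K^{j-2.7l})$. So the sum has
norm and Lipschitz constant $O(K^{-0.8})$ on this ball. Its fixed point, as a function of
$\Delta_0$, is a long leaf.

Almost every point of $C_k$ thus has an iterate at the center of a long leaf, and these
centers have positive area. The same construction applies in reversed time, and it applies
to the saddle $O$ at the origin. On the torus every long stable leaf crosses every long
unstable leaf transversally. Hence $C_k\subset\Lambda^s\cap\Lambda^u$ up to a null set. Since
$C_k$ is invariant, it equals this ergodic component. Almost every point on a long leaf lies
in $\Lambda^s$, and so in $C_k$.

(b) Let $\rho$ be a weak limit of the indicator functions of $C_k$ along a sequence
$k\to k_*$. Then $\rho$ is invariant under $f_{k_*}$, $0\le\rho\le1$, and $\int\rho\,d\mu\ge0.9$.
By (a) it is constant on $C_{k_*}$. The complement has area at most $0.1$, so this constant
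is at least $0.8$.
\end{proof}

\subsection{Divergence of $S$}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(a) The set $\mathcal O_A$ of $k>k_0$ with $\mu(A\cap C_k)>0$ is open by
Lemma~\ref{lem:sea}(b). By Lemmas~\ref{lem:avoid} and \ref{lem:homoclinic}, for a dense set
of $k\in\mathcal O_A$ there is a small slow thread whose periodic orbit avoids $\bar A$. On a
lift of this thread to the plane, some later position $x_j$ ranges over an interval longer
than $20$.

Take the first such $j$ and pass to the corresponding image $\Gamma$ of the thread. After
relabeling, $x_1$ has range greater than $20$ on $\Gamma$, while $x_0$ has range at most $20$.
Let $J$ be the interval of length $22$ centered on the range of $x_0$.

Every long leaf has a translate by $2\pi\mathbb Z^2$ which is a graph over $J$, has its center
over $J$, and has points of $\Gamma$ both above and below it. Since $\Gamma$ is connected, it
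meets this graph. Two such graphs over $J$ either coincide or are disjoint, as they are arcs
of stable manifolds. By Lemma~\ref{lem:sea}(a) they form a family of positive area in $C_k$.

By ergodicity, almost every point of $C_k$ returns infinitely often to a fixed compact subset
of $A$. The leaves shrink under iteration, so almost every leaf is mapped entirely into $A$ at
some time. We can thus choose a subfamily of positive area with a common such time $n_1$, on
which the conditional densities have a common positive lower bound. Each leaf contains an arc
of length $r$ within distance $r$ of $\Gamma$. Integrating over the subfamily verifies the
hypothesis of Lemma~\ref{lem:tail}, and $W(t)\ge c\,t^{-2}$.

(b) Put $w_k(t)=\mu\{z\in A\cap C_k:\tau(z)>t\}$. Since $\partial A$ has zero area, the
indicator of $\{z\in A:\tau(z)>t\}$ depends continuously on $k$ in $L^1$.
Lemma~\ref{lem:sea}(b) then gives
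\[
\liminf_{k\to k_*}w_k(t)\ge\tfrac12\,w_{k_*}(t).
\]
At the parameters $k_*$ of part (a), $\sum_tt\,w_{k_*}(t)=\infty$. For each $N$, the inequality
$\sum_tt\,w_k(t)>N$ therefore holds on an open dense subset of $\mathcal O_A$. So the parameters
in $\mathcal O_A$ with a finite sum lie in a countable union of nowhere dense sets.

Remove these parameters for all cells of all grids with $L\ge100$, which are countably many. A
residual set remains. Almost every orbit in $C_k$ visits only cells with $\mu(A\cap C_k)>0$, and
for the remaining parameters $\langle\tau^2\rangle=\infty$ in each of them. The discussion after
Eq.~\eqref{eq:W} gives $S_T\to\infty$.
\end{proof}

\section{Conclusions and discussion}\label{sec:end}

For a residual set of large parameters of the standard map, $S$ has no finite limit in any
visited cell of a grid with $L\ge100$. At these parameters the recurrence time distribution is
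not a finite mixture of exponentials in any such cell, and $t^{2+\epsilon}W(t)$ is unbounded for
every $\epsilon>0$. If the probabilities decay as $\tau^{-\gamma}$, then $\gamma\le3$. The divergence
is not confined to sticky areas, because a trap anywhere in the sea lengthens the recurrences to
every cell that it avoids.

This is consistent with the computations of Ref.~\cite{Lozej}. Our traps are extremely small, and
a $t^{-2}$ tail gives only a logarithmic divergence. The theorem shows that $S$-plots, including
the value $S=1$ in the bulk, must in general be read as finite time quantities.

A statistic that always converges is obtained by using the mean absolute deviation,
$D=\langle|\tau-\langle\tau\rangle|\rangle/\langle\tau\rangle$, which is twice the classical Pietra
index. It needs only the first moment, so its sample version converges in every ergodic component
by Kac's lemma. It also detects a separation of time scales. For a mixture of exponentials with
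weights $p_i$ and means $y_i\langle\tau\rangle$, we have $\sum p_iy_i=1$ and
\[
D=2\sum_ip_i\,y_ie^{-1/y_i}\ge2/e .
\]
This is Jensen's inequality, since $(ye^{-1/y})''=y^{-3}e^{-1/y}>0$. Equality holds only for a
single exponential.

Several questions remain open. Theorem~\ref{th:main} relies on Eq.~\eqref{eq:slij}, from a recent
preprint, and inherits its enormous threshold; Theorem~\ref{th:local} does not use that estimate.
A residual set may have zero length, and we do not know whether $S$ diverges for almost every
parameter with divided phase space. We prove no upper bound on $W$, and our lower bound does not
reach the numerical exponent near $1.6$. Finally, we have not verified the tangency hypothesis for
the Robnik and lemon billiards of Ref.~\cite{Lozej}.

\begin{thebibliography}{99}
\bibitem{Karney} C. F. F. Karney, Physica D \textbf{8}, 360 (1983).
\bibitem{CS} B. V. Chirikov and D. L. Shepelyansky, Physica D \textbf{13}, 395 (1984).
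\bibitem{MO} J. D. Meiss and E. Ott, Physica D \textbf{20}, 387 (1986).
\bibitem{CK} G. Cristadoro and R. Ketzmerick, Phys. Rev. Lett. \textbf{100}, 184101 (2008).
\bibitem{FS} K. M. Frahm and D. L. Shepelyansky, Eur. Phys. J. B \textbf{86}, 322 (2013).
\bibitem{Meiss} J. D. Meiss, Chaos \textbf{25}, 097602 (2015).
\bibitem{AMK} E. G. Altmann, A. E. Motter, and H. Kantz, Phys. Rev. E \textbf{73}, 026207 (2006).
\bibitem{Lozej} \v{C}. Lozej, Phys. Rev. E \textbf{101}, 052204 (2020); arXiv:2104.03684.
\bibitem{Duarte} P. Duarte, Ann. Inst. H. Poincar\'e C \textbf{11}, 359 (1994).
\bibitem{Gorodetski} A. Gorodetski, Commun. Math. Phys. \textbf{309}, 155 (2012).
\bibitem{OpenAI} OpenAI, \emph{Positive metric entropy for the standard map at large
parameters}, preprint, github.com/openai/math (2026).
\bibitem{Slij} S. Slijep\v{c}evi\'c, \emph{Positivity of metric entropy of the standard map at
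large parameters}, arXiv:2611.09361.
\bibitem{MR} L. Mora and N. Romero, Dyn. Syst. Appl. \textbf{6}, 29 (1997).
\bibitem{Turaev} D. Turaev, Nonlinearity \textbf{16}, 123 (2003).
\bibitem{GTS} S. Gonchenko, D. Turaev, and L. Shilnikov, Nonlinearity \textbf{20}, 241 (2007).
\bibitem{DGGLS} A. Delshams, S. V. Gonchenko, V. S. Gonchenko, J. T. L\'azaro, and O. Sten'kin,
Nonlinearity \textbf{26}, 1 (2013); arXiv:1201.5357.
\bibitem{GGOV} M. Gonchenko, S. V. Gonchenko, I. Ovsyannikov, and A. Vieiro, Chaos \textbf{28},
043123 (2018); arXiv:1711.09447.
\bibitem{McGehee} R. McGehee, J. Differ. Equations \textbf{14}, 70 (1973).
\bibitem{FR} F. Forstneri\v{c} and J.-P. Rosay, Invent. Math. \textbf{112}, 323 (1993).
\bibitem{Moser} J. Moser, Commun. Pure Appl. Math. \textbf{9}, 673 (1956).
\bibitem{AA} S. Aubry and G. Abramovici, Physica D \textbf{43}, 199 (1990).
\bibitem{PT} J. Palis and F. Takens, \emph{Hyperbolicity and Sensitive Chaotic Dynamics at
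Homoclinic Bifurcations} (Cambridge University Press, 1993).
\bibitem{HHTU} F. Rodriguez Hertz, M. A. Rodriguez Hertz, A. Tahzibi, and R. Ures, Duke Math. J.
\textbf{160}, 599 (2011).
\bibitem{BP} L. Barreira and Ya. Pesin, \emph{Nonuniform Hyperbolicity} (Cambridge University
Press, 2007).
\bibitem{Obata} D. Obata, Comment. Math. Helv. \textbf{96}, 79 (2021).
\end{thebibliography}

\end{document}
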